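\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{introtheorem}{Theorem}
 \renewcommand{\theintrotheorem}{\Alph{introtheorem}}
 \newtheorem{fact}[theorem]{Fact}
 \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
 \newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cmcone}{CMC-$1$}

\title[Generic singularities of maximal surfaces]{
 Generic singularities of maximal surfaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
 Fujimori, Saji, Umehara and Yamada proved that a generic maxface in
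 Lorentz-Minkowski $3$-space, or \cmcone{} face in de Sitter $3$-space,
 has only cuspidal edges, swallowtails and cuspidal cross caps as
 singular points.
 We give a short proof, which includes the criteria for all three
 singularities.
 In a suitable conformal coordinate the two classes of surfaces lead to
 the same determinant, and the only perturbation needed for a
 non-constant Weierstrass function $g$ is multiplication by a constant.
\end{abstract}
\maketitle

\section*{Introduction}

The {\em maxfaces\/} of Umehara-Yamada \cite{UY} and the
{\em \cmcone{} faces\/} of Fujimori \cite{F} are spacelike surfaces with
singular points. The former have mean curvature zero in
Lorentz-Minkowski $3$-space $L^3$, and the latter have mean curvature
one in de Sitter $3$-space $S^3_1$.
Both are built from Weierstrass data $(g,\omega)$, which near a singular
point can be written as $(e^h,dz)$.
For a simply connected domain $U\subset\C$, let $\O(U)$ be the space of
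holomorphic functions on $U$ with the compact open $C^\infty$-topology.
By Cauchy's estimates, this is the metrizable topology of locally
uniform convergence.
For $h\in\O(U)$, we write $f_h$ for the surface with data $(e^h,dz)$;
see \eqref{eq:maxface} and \eqref{eq:cmc}.
Our purpose is to give a simple proof of the following result:

\begin{introtheorem}[Fujimori-Saji-Umehara-Yamada \cite{FSUY}]
\label{thm:A}
 For a compact subset $K$ of $U$, denote by $S(K)$ the set of
 $h\in\O(U)$ for which each singular point in $K$ of the maxface
 {\rm(}resp.\ \cmcone{} face{\rm)} $f_h$ is a cuspidal edge, a
 swallowtail or a cuspidal cross cap.
 This set is open and dense in $\O(U)$.
\end{introtheorem}

The proof in \cite{FSUY} quotes the criteria for cuspidal edges and
swallowtails from \cite{KRSUY} and \cite{UY}, and adds one for cuspidal
cross caps. These are checked by differentiating normal and tangent
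vector fields in each ambient space. It then computes codimensions in a
space of $2$-jets, and refers to \cite{KRSUY} for the genericity argument.

We work instead in the coordinate $\zeta=u+iv=2\int g\,\omega$.
For a maxface, $u$ is the time function up to sign, so this is the
analogue of a familiar choice for minimal surfaces.
The type of a singular point can then be seen in the $\zeta$-plane.
The points to be avoided are those where the singular set
$\{\Re h=0\}$ is not a regular curve, and those where it has zero
curvature and a tangent parallel to an axis.
Adding a real constant to $h$ makes the curve regular.
Adding an imaginary constant rotates it, and all but countably many
angles will do.
So no jet space or transversality theorem is needed, and the
perturbation works on all of $U$ at once.
Passing from $L^3$ to $S^3_1$ takes two products of $2\times2$ matrices.
No criterion is quoted: apart from elementary analysis,
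Theorem~\ref{thm:A} needs only the Weierstrass preparation theorem.

The criteria themselves are not new.
Theorem~\ref{thm:criterion} restates those of \cite{KRSUY} and
\cite{FSUY} (see \cite{SUY} and \cite{I} for later treatments), and
Theorems~\ref{thm:maxface} and \ref{thm:cmc} restate results of
\cite{UY} and \cite{FSUY}.
In proving Theorem~\ref{thm:criterion} we use Whitney's splitting into
even and odd parts, as \cite{FSUY} does.
For swallowtails we use the classical method of generating families
\cite{AGV,BG}, which also underlies \cite{KRSUY} and \cite{SUY}; here
one application of the preparation theorem gives the coordinate changes
in both source and target.
Criteria by orders of vanishing along the singular curve appear, in
terms of Bj\"orling data, in Kumar-Mohanty \cite{KM}.
For maxfaces, our two constants give, up to similarity, the deformation
of L\'opez-Ros \cite{LR} and the associated family.
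In the example of the Lorentzian helicoid, it was observed in
\cite{FRUYY} that the associated family removes the non-generic
singular points.

\section{Cuspidal edges, swallowtails and cuspidal cross caps}
\label{sec:criterion}

Two map germs are {\em $\A$-equivalent\/} if they agree after
$C^\infty$ changes of coordinates in the source and the target.
A singular point is a {\em cuspidal edge}, a {\em swallowtail\/} or a
{\em cuspidal cross cap\/} if the germ there is $\A$-equivalent to the
germ at the origin of
\begin{equation}\label{eq:models}
 (u,v^2,v^3),\qquad (u,\,4v^3+2uv,\,3v^4+uv^2)
 \qquad\text{or}\qquad (u,v^2,uv^3),
\end{equation}
respectively.

We say that a $C^\infty$-germ $f\colon(\R^2,p)\to\R^3$ is written in
{\em adapted form\/} if coordinates $(u,v)$, a smooth function $\lambda$
and a smooth $\R^3$-valued function $E$ are given such that
\begin{equation}\label{eq:adapted}
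 f_v=\lambda E,\qquad \lambda(p)=0,\qquad \nu:=f_u\times E\ne0,
\end{equation}
where $\times$ is the Euclidean vector product.
Then $\nu$ is a normal vector field of $f$, and the singular set is
$\Sigma=\{\lambda=0\}$. We set
\[
 \psi:=\det(f_u,E,E_v).
\]
The point $p$ is {\em non-degenerate\/} if $d\lambda(p)\ne0$.
In that case $\Sigma$ is a regular curve, and the {\em type\/} of $p$ is
the pair $(m,n)$ of the orders of vanishing at $p$ of
$\lambda_v|_\Sigma$ and $\psi|_\Sigma$.
Order $0$ means that the function does not vanish at $p$.

\begin{theorem}\label{thm:criterion}
 A germ in adapted form has a cuspidal edge, a swallowtail or a cuspidal
 cross cap at $p$ if and only if $p$ is non-degenerate and of type
 $(0,0)$, $(1,0)$ or $(0,1)$, respectively.
\end{theorem}

The proof uses one lemma and two classical facts.

\begin{lemma}\label{lem:invariance}
 If two germs in adapted form are $\A$-equivalent and one is
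 non-degenerate, then so is the other, and their types agree.
\end{lemma}

\begin{proof}
 Let $\Phi$ be a local diffeomorphism of $\R^3$, and put
 $M=(d\Phi)\circ f$. Then $\Phi\circ f$ is in adapted form with data
 $(\lambda,ME)$. On $\Sigma$ we have $M_v=0$, since $f_v=0$.
 So $\psi|_\Sigma$ is just multiplied by $\det M$.

 It remains to compare two adapted forms $(u,v,\lambda,E)$ and
 $(\tilde u,\tilde v,\tilde\lambda,\tilde E)$ of the same map $f$,
 where $d\lambda(p)\neq0$.
 From $f_u\times f_v=\lambda\nu$ we get
 $\lambda\nu=J\tilde\lambda\tilde\nu$, where $J$ is the Jacobian of the
 coordinate change.
 Hence $\tilde\nu$ is parallel to $\nu$ off the curve $\Sigma$, and so
 everywhere by continuity.
 Thus $\tilde\nu$ and $\tilde\lambda$ are non-vanishing smooth multiples
 of $\nu$ and $\lambda$. In particular, $d\tilde\lambda(p)\ne0$.
 Along $\Sigma$, the vectors $\partial_v$ and $f_u$ span the kernel and
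 the image of $df$, so they too change only by non-vanishing factors.
 The same is therefore true of $\lambda_v$ and $\nu\times\nu_v$ along
 $\Sigma$.
 Finally, on $\Sigma$ we have $f_{uv}=\lambda_uE$, and hence
 \begin{equation}\label{eq:nu}
  \nu\times\nu_v=(f_u\times E)\times(f_u\times E_v)=\psi f_u .
 \end{equation}
 So $\psi|_\Sigma$ also changes by a non-vanishing factor.
\end{proof}

In the next two statements, all functions are $C^\infty$-germs at the
origin (see \cite{W} and \cite[Chapter IV]{GG}).

\begin{fact}[Whitney]\label{fact:even}
 Any function of $(u,v)$ can be written as
 $\varphi_0(u,v^2)+v\,\varphi_1(u,v^2)$.
\end{fact}

\begin{fact}[Preparation theorem]\label{fact:prep}
 Let $G(v,x)$ be a function on $\R\times\R^l$ such that $G(v,0)$
 vanishes to order exactly $k$ at $v=0$. Then
 $G=e(v,x)\bigl(v^k+c_1(x)v^{k-1}+\dots+c_k(x)\bigr)$,
 where $e(0,0)\ne0$ and all $c_j(0)=0$.
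\end{fact}

For Theorem~\ref{thm:A}, these are applied to real analytic functions
only. The first then amounts to sorting the terms of a power series, and
the second is the theorem of Weierstrass.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
 A germ at the origin such that
 \begin{equation}\label{eq:graph}
  f=\bigl(u,y(u,v),z(u,v)\bigr),\qquad z_v=q\,y_v,\qquad y_v(0)=0
 \end{equation}
 for a smooth function $q$ is in adapted form, with
 \[
  \lambda=y_v,\qquad E=(0,1,q),\qquad \psi=q_v .
 \]
 The maps \eqref{eq:models} are of this kind, with $(\lambda,q)$ equal
 to $(2v,\frac32v)$, $(12v^2+2u,v)$ and $(2v,\frac32uv)$.
 They are non-degenerate, of types $(0,0)$, $(1,0)$ and $(0,1)$.
 So Lemma~\ref{lem:invariance} gives the ``only if'' part.

 For the converse, the lemma lets us change coordinates freely.
 Choose Cartesian coordinates $(X,Y,Z)$ centered at $f(p)$ such that the
 image of $df_p$ is the $X$-axis and $\nu(p)$ lies on the $Z$-axis.
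 Take source coordinates centered at $p$ with $u=X\circ f$.
 Since $\nu=(\nu_1,\nu_2,\nu_3)$ is normal to $f$, we obtain
 \eqref{eq:graph} with $q=-\nu_2/\nu_3$, and $q(0)=0$.
 Changing the coordinate $v$ while keeping $u$ only rescales
 $\partial_v$, and so preserves \eqref{eq:graph}.

 \smallskip
 {\em Types $(0,0)$ and $(0,1)$.}
 Here $y_{vv}(0)\ne0$. So $\Sigma$ is a graph over the $u$-axis, and we
 may assume that $\Sigma=\{v=0\}$.
 Then $y=y(u,0)+v^2k(u,v)$ with $k(0)\ne0$.
 Replacing $v$ by $v\sqrt{|k|}$ and $Y$ by $\pm\bigl(Y-y(X,0)\bigr)$,
 we get $y=v^2$.
 As $z_v(u,0)=0$, the function $z-z(u,0)$ is divisible by $v^2$.
 Fact~\ref{fact:even}, applied to the quotient, gives
 $z=A(u,v^2)+v^3B(u,v^2)$.
 After replacing $Z$ by $Z-A(X,Y)$, we have
 \[
  f=\bigl(u,v^2,v^3B(u,v^2)\bigr),\qquad
  \psi(u,0)=q_v(u,0)=\tfrac32B(u,0).
 \]
 If $n=0$, then $B(0)\ne0$, and replacing $Z$ by $Z/B(X,Y)$ gives
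 $(u,v^2,v^3)$.
 If $n=1$, then $B(0)=0$ and $B_X(0)\ne0$. Replacing $X$ by $B(X,Y)$ and
 $u$ by $B(u,v^2)$ then gives $(u,v^2,uv^3)$.

 \smallskip
 {\em Type $(1,0)$.}
 Since $q_v(0)\ne0$, we may take $v=q$, so that $z_v=vy_v$.
 At the origin $y_v=y_{vv}=0$, and non-degeneracy gives $y_{uv}\ne0$.
 Moreover, $\partial_v$ is tangent to $\Sigma$ there, so $m=1$ gives
 $y_{vvv}\ne0$. We set
 \[
  G(v,X,Y,Z):=z(X,v)-Z-v\bigl(y(X,v)-Y\bigr).
 \]
 Then $G_v=Y-y(X,v)$. Hence the surface $\Gamma:=\{G=G_v=0\}$ in $\R^4$
 is parametrized by $(u,v)\mapsto\bigl(v,f(u,v)\bigr)$, and $f$ is its
 projection to $(X,Y,Z)$-space.

 The function $G(v,0)$ vanishes at $v=0$ and has derivative $-y(0,v)$,
 so it has order exactly $4$.
 By Fact~\ref{fact:prep}, followed by a shift of $v$ which removes the
 cubic term,
 \[
  G=eP,\qquad P=w^4+Aw^2+Bw+C,\qquad w=v+D,
 \]
 where $e(0)\ne0$ and $A,B,C,D$ are functions of $(X,Y,Z)$ vanishing at
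 the origin.
 We claim that $(A,B,C)$ is a coordinate system.
 Suppose that a vector $\xi=\xi_1\partial_X+\xi_2\partial_Y+\xi_3\partial_Z$
 at the origin annihilates $A$, $B$ and $C$.
 Differentiating $G=eP$ in the direction $\xi$ gives
 \[
  \xi_1G_X(v,0)+\xi_2v-\xi_3=(\xi e)\,v^4+4e\,(\xi D)\,v^3 .
 \]
 The coefficient of $v^2$ on the left is $-\xi_1y_{uv}(0)/2$.
 Thus $\xi_1=0$, and then $\xi_2=\xi_3=0$, which proves the claim.

 It follows that $(w,A,B,C)$ is a coordinate system on $\R^4$, in which
 $\Gamma=\{P=P_w=0\}$.
 Solving these two equations for $B$ and $C$, we see that $(A,w)$ are
 coordinates on $\Gamma$ and that the projection is
 \[
  (A,w)\longmapsto(A,B,C)=(A,\,-4w^3-2Aw,\,3w^4+Aw^2).
 \]
 Up to the sign of $B$, this is the second map in \eqref{eq:models}.
\end{proof}

\begin{remark}
 The reduction to \eqref{eq:graph} used only that $df_p$ has rank one
 and that $f$ has a non-vanishing normal field.
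 So it applies to any frontal at a singular point which is
 non-degenerate in the sense of \cite{FSUY}.
 The condition $m=0$ says that the null direction $\partial_v$ is
 transversal to $\Sigma$, and by \eqref{eq:nu}, $n=0$ says that $f$ is a
 front.
 For a vector field $T=c_1f_u+c_2E$ with $c_2\ne0$, we have
 $\nu\cdot T_v=c_2\psi$ on $\Sigma$, and this is the function
 $\tilde\psi$ of \cite[Theorem 1.4]{FSUY}.
 Thus Theorem~\ref{thm:criterion} contains that criterion in its full
 generality.
\end{remark}

\section{Singularities of maxfaces}
\label{sec:maxface}

Fix $z_0\in U$. For $h\in\O(U)$, the maxface with Weierstrass data
$(g,\omega)=(e^h,dz)$ is the map (see \cite{UY})
\begin{equation}\label{eq:maxface}
 f_h=\Re\int_{z_0}^z\bigl(-2g,\,1+g^2,\,i(1-g^2)\bigr)\,dz
 \colon U\longrightarrow L^3 .
\end{equation}
We write $h'=dh/dz$, and set
\[
 \Sigma_h:=\{\Re h=0\},\qquad \alpha_h:=e^{-h}h'.
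\]
Near a point where $h'\ne0$, the set $\Sigma_h$ is a regular real
analytic curve.

\begin{theorem}\label{thm:maxface}
 The singular set of $f_h$ is $\Sigma_h$.
 A point $p\in\Sigma_h$ is a cuspidal edge, a swallowtail or a cuspidal
 cross cap if and only if $h'(p)\ne0$ and the orders of vanishing at $p$
 of $\Im\alpha_h$ and $\Re\alpha_h$ along $\Sigma_h$ are
 $(0,0)$, $(1,0)$ or $(0,1)$, respectively.
\end{theorem}

\begin{proof}
 Write $h=a+ib$, and take a local coordinate $\zeta=u+iv$ with
 $d\zeta=2g\,dz$.
 After we reverse the sign of its first component, $f_h$ becomes
 \[
  f=\Re\int(1,\,\cosh h,\,-i\sinh h)\,d\zeta .
 \]
 Identifying $\R^3$ with $\R\times\C$, we obtain
 \begin{equation}\label{eq:VW}
  f_u=V,\quad f_v=(\sinh a)W,\qquad\text{where}\quad
  V:=(1,e^{ib}\cosh a),\quad W:=(0,ie^{ib}).
 \end{equation}
 Since $V$ and $W$ are linearly independent, the singular set is
 $\{a=0\}$. At each of its points $f$ is in adapted form, with
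 \begin{equation}\label{eq:det}
  \lambda=\sinh a,\qquad \psi=\det(V,W,W_v)=b_v .
 \end{equation}
 On $\Sigma_h$ we have $d\lambda=da$. So non-degeneracy means $h'\ne0$,
 and the type is given by the orders of $a_v$ and $b_v$.
 By the Cauchy-Riemann equations,
 \[
  \alpha_h=2\,\frac{dh}{d\zeta}=2(b_v-ia_v),
 \]
 and Theorem~\ref{thm:criterion} gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} for maxfaces]
 Call $p\in U$ {\em bad\/} for $h$ if it is a singular point of $f_h$ of
 none of the three kinds.
 Note that $\Im\alpha_h^2=2\Re\alpha_h\Im\alpha_h$.
 So by Theorem~\ref{thm:maxface}, a point $p\in\Sigma_h$ is bad exactly
 when $h'(p)=0$ or $\Im\alpha_h^2$ has a multiple zero at $p$ along
 $\Sigma_h$.
 In other words, the bad points are the solutions of
 \begin{equation}\label{eq:bad}
  \Re h=0,\qquad \Im\alpha_h^2=0,\qquad
  d(\Re h)\wedge d(\Im\alpha_h^2)=0 .
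 \end{equation}

 {\em Openness.}
 Suppose that $h_j\to h$ and that $p_j\in K$ is bad for $h_j$.
 A subsequence of $\{p_j\}$ converges to some $p\in K$, and
 \eqref{eq:bad} passes to the limit. So $p$ is bad for $h$, and the
 complement of $S(K)$ is closed.

 {\em Density.}
 Non-constant functions are dense in $\O(U)$, so it suffices to
 approximate a non-constant $h$. We do this by $h+s+it$ with $s,t\in\R$.
 The zeros of $h'$ form a countable set. Hence, for all but countably
 many $s$, none of them lies on $\Sigma:=\{\Re h=-s\}$.
 Fix such an $s$.
 Then $\Sigma$ is the singular set of $f_{h+s+it}$ for every $t$.
 Cover it by countably many open analytic arcs, and on each arc write
 $\alpha_h=\rho e^{i\theta}$ with real analytic functions $\rho>0$ and
 $\theta$. On such an arc,
 \[
  \Im\alpha_{h+s+it}^2=e^{-2s}\rho^2\sin2(\theta-t).
 \]
 This has a multiple zero only if $t$ is congruent modulo $\pi/2$ to a
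 critical value of $\theta$.
 An analytic function on an interval is constant or has isolated
 critical points, so it has at most countably many critical values.
 Therefore, for all but countably many $t$, no point of $U$ is bad for
 $h+s+it$.
 As $s$ and $t$ can be chosen arbitrarily small, $S(K)$ is dense.
\end{proof}

\begin{remark}
 We have shown that the functions with no bad point in the whole of $U$
 are dense.
 For openness one must restrict to $K$, a restriction which
 \cite{FSUY} leaves implicit in the notation $S(K)$.
 Indeed, by Runge's theorem any $h$ can be approximated by functions
 having a multiple zero somewhere in $U$, and such a zero is bad.
\end{remark}

\section{Singularities of \cmcone{} faces}
\label{sec:cmc}

We regard Minkowski $4$-space $L^4$ as the space of Hermitian
$2\times2$ matrices with the quadratic form $-\det$, so that
$S^3_1=\{\det=-1\}$.
The \cmcone{} face with Weierstrass data $(g,\omega)=(e^h,dz)$ is the
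map (see \cite{F})
\begin{equation}\label{eq:cmc}
 f_h=Fe_3F^*,\qquad
 e_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
 F^{-1}dF=\begin{pmatrix}g&-g^2\\1&-g\end{pmatrix}dz,
\end{equation}
where $F\colon U\to\SL(2,\C)$ is the holomorphic solution equal to the
identity at $z_0$, and $F^*$ is its conjugate transpose.
We identify $\R^3=\R\times\C$ with the tangent space of $S^3_1$ at $e_3$
by
\[
 (r,w)\longleftrightarrow\begin{pmatrix}r&w\\ \bar w&r\end{pmatrix}.
\]
The isometry $M\mapsto FMF^*$ of $L^4$ carries it onto the tangent space
at $f_h$.

\begin{theorem}\label{thm:cmc}
 The assertions of Theorem~\ref{thm:maxface} also hold for the
 \cmcone{} face $f_h$.
\end{theorem}

\begin{proof}
 We write $f=f_h$, and keep $a$, $b$, $\zeta=u+iv$, $V$ and $W$ from the
 proof of Theorem~\ref{thm:maxface}. Then
 \[
  F_u=FN,\quad F_v=iFN,\qquad\text{where}\quad
  N=\frac12\begin{pmatrix}1&-g\\g^{-1}&-1\end{pmatrix},\quad
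  Ne_3=\frac12\begin{pmatrix}1&g\\g^{-1}&1\end{pmatrix}.
 \]
 Since $g+\bar g^{-1}=2e^{ib}\cosh a$ and
 $g-\bar g^{-1}=2e^{ib}\sinh a$, we get the analogue of \eqref{eq:VW}:
 \begin{align*}
  f_u&=F\bigl(Ne_3+(Ne_3)^*\bigr)F^*=FVF^*,\\
  f_v&=F\bigl(iNe_3+(iNe_3)^*\bigr)F^*=(\sinh a)\,FWF^* .
 \end{align*}
 So the singular set is $\Sigma_h$. On this set $g=e^{ib}$, and
 \[
  iNW=\frac i2\begin{pmatrix}1&-g\\ \bar g&-1\end{pmatrix}
      \begin{pmatrix}0&ig\\-i\bar g&0\end{pmatrix}
     =-\frac12\begin{pmatrix}1&g\\ \bar g&1\end{pmatrix}=-\frac12V .
 \]
 Hence $(FWF^*)_v=F(W_v-V)F^*$ on $\Sigma_h$.

 Let $p\in\Sigma_h$. As a chart of $S^3_1$ near $f(p)$, we use a linear
 map $\Pi\colon L^4\to\R^3$ which is injective on $T_{f(p)}S^3_1$.
 Near $p$, the formula $RM:=\Pi(FMF^*)$ defines an invertible linear map
 $R$ of $\R^3$.
 Thus $\Pi\circ f$ is in adapted form with $\lambda=\sinh a$ and $E=RW$,
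 and on $\Sigma_h$ we have
 \[
  \psi=\det\bigl(RV,RW,R(W_v-V)\bigr)=(\det R)\,b_v .
 \]
 This agrees with \eqref{eq:det} up to the non-vanishing factor
 $\det R$, so the proof ends as for maxfaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} for \cmcone{} faces]
 The proof for maxfaces used no property of $f_h$ other than
 Theorem~\ref{thm:maxface}. By Theorem~\ref{thm:cmc}, it applies
 without change.
\end{proof}

\end{document}
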